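\documentclass{revtex4}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\begin{document}

\title{Isochronous $n$-dimensional PDM-oscillators with curvature:
non-linearizability, non-separability and exact solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\textbf{Abstract:}\ Radial position-dependent mass (PDM) oscillators can be made isochronous along lines through the centre, but a regular nonconstant mass then spoils the isochronicity of the rotating motions. We construct, for every $n\geq 2$, smooth PDM-oscillators on the whole of $\mathbb{R}^{n}$ in which \emph{every} motion has period $2\pi$. They arise by shearing the kinetic energy of the harmonic oscillator along a family of quadrics, and they contain arbitrary functions. Their kinetic metric is curved, so no point transformation linearizes them. For an explicit choice of the shear, every constant of motion that is polynomial in the momenta is a polynomial in the energy, and the Hamilton--Jacobi equation is not separable. The mass can be taken scalar for $n=2$ and is a tensor for $n\geq 3$. We also give, for every $n\geq 2$, scalar masses that are isochronous for all initial data near an equilibrium at which the curvature is nonzero. One of these models is solved exactly through Kepler's equation.
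\end{abstract}

\maketitle

\section{Introduction}

A particle with position-dependent mass (PDM) has the standard Lagrangian
\begin{equation}
L=\frac{1}{2}\,\dot{\mathbf r}\cdot M(\mathbf r)\,\dot{\mathbf r}-V(\mathbf r)\,;\qquad \mathbf r=(x_1,\dots ,x_n),
\label{L}
\end{equation}
where $M$ is a positive definite matrix. The mass is \emph{scalar} if $M=m(\mathbf r)\mathbf 1$. We call (\ref{L}) \emph{isochronous} if all motions near a nondegenerate minimum of $V$ share a period, and \emph{globally isochronous} if all its motions do. We call it \emph{linearizable} if a point transformation $\mathbf q=\mathbf q(\mathbf r)$ makes its Euler--Lagrange equations linear. The terms quadratic in the velocities, that is, the Christoffel symbols, must then disappear. Linearizability therefore requires the kinetic metric $d\mathbf r\cdot M\,d\mathbf r$ to be flat.

In one dimension every metric is flat and isochronicity is well understood \cite{LL,Urabe,GZ,Treschev}. The basic example is the sheared oscillator
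\begin{equation}
L=\frac12\left[1+h(s)\right]^2\dot s^2-\frac12 s^2\,;\qquad h(-s)=-h(s),\quad |h|<1,
\label{1D}
\end{equation}
whose period at amplitude $A$ is $\int_0^{2\pi}[1+h(A\cos\tau)]\,d\tau=2\pi$. The Mathews--Lakshmanan oscillator \cite{ML} is not isochronous, whereas the linearizable quadratic Li\'enard equations of Tiwari et al.\ \cite{Tiwari} are. Mustafa \cite{Mustafa} carried the latter over to $n$ dimensions with a radial mass. He found that his transformation linearizes the Euler--Lagrange equations only for $n=1$, and he obtained isochronous solutions for $n\geq2$ under the restriction $\mathbf r\parallel\dot{\mathbf r}$.

Without this restriction the problem is much more rigid. The Higgs oscillator \cite{Higgs,CRS} and the PDM versions of the Bertrand systems \cite{Perlick,Ballesteros} have closed orbits, but in general their periods depend on the energy. Asselle and Baranzini \cite{AB} constructed infinite-dimensional families of rotationally invariant systems with closed orbits at finitely many energies. The familiar isochronous examples of the form (\ref{L}) are sums of one-dimensional oscillators, the Calogero models \cite{Calogero}, the Tremblay--Turbiner--Winternitz system \cite{TTW}, and Gonera's separable deformations \cite{Gonera,GK}. Gonera also gave superintegrable models of Liouville type \cite{Gonera2}. For $n\geq3$ there are, in addition, separable oscillators on curved cones, due to Kalnins, Kress and Miller \cite{KKM}. In the literature known to us, every isochronous system (\ref{L}) with $n=2$ is flat, and every one with $n\geq2$ has a second constant of motion polynomial in the momenta.

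In this work we show that neither property is necessary. Let $n\geq2$, and let $C$ be a symmetric positive semidefinite matrix with $C\mathbf e_1=0$ and largest eigenvalue $c$. Put
\begin{equation}
\rho=\sqrt{1+\mathbf r\cdot C\mathbf r},\qquad s=\frac{x_1}{\rho},\qquad \mathbf Z=\rho\,\mathbf e_1-s\,C\mathbf r,
\label{sZ}
\end{equation}
and take any smooth odd function $h$ with $\sup_s\,(1+cs^2)|h(s)|<1$. Our PDM-oscillators are
\begin{equation}
L=\frac12\left|\dot{\mathbf r}+h(s)\,\dot s\,\mathbf Z\right|^2-\frac12\,\mathbf r^2 .
\label{main}
\end{equation}
We prove the following.

(i) Every nonconstant motion of (\ref{main}) in $\mathbb R^n$ has least period $2\pi$. Near the origin this stays true when $C$ is replaced by an arbitrary symmetric matrix $C(s)$ that is smooth and even in $s$.

(ii) If $C\neq0$ and $h\not\equiv0$, the system is not linearizable.

(iii) For an explicit choice of $C$ and $h$, the only constants of motion polynomial in the momenta are the polynomials in the energy, even locally at the equilibrium.

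(iv) For $n=2$, each system (\ref{main}) is a scalar PDM-oscillator on the whole plane, in suitable coordinates. For every $n\geq2$ there are also isochronous scalar PDM-oscillators with nonzero curvature at the equilibrium.

The odd factor in (\ref{1D}) is the device behind Zoll's surfaces with closed geodesics \cite{Besse}. Kiyohara used such deformations in elliptic coordinates \cite{Kiyohara}, and Blaschke combined deformations about different axes to remove symmetry (see \cite{Besse}, Ch.~4). Those constructions concern free motion. Here there is a potential, all energies must be handled at once, and there is in general no separation of variables.

In section II we explain why radial masses fail. In section III we define the shear for a general standard Lagrangian and reduce its dynamics to a system with a reflection symmetry. Section IV contains the proofs of (i)--(iii). The scalar masses of (iv) are worked out in section V, and we conclude in section VI. Throughout, the oscillator frequency is $\omega=1$.

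\section{Radial PDM-oscillators and their rotating motions}

The oscillators of \cite{Mustafa} have the Lagrangian
\begin{equation}
L=\frac12 m(r)\,\dot{\mathbf r}^2-\frac12 q(r)^2\,;\qquad q(r)=\int_0^r\sqrt{m}\,dr .
\label{radial}
\end{equation}
Along a diameter, the signed coordinate $q$ obeys $\ddot q+q=0$. Now let $n\geq2$, let $m$ be smooth and positive at the origin, and put $R=r\sqrt m$. A circular motion of radius $r$ has angular velocity $\Omega$ given by
\begin{equation}
RR'\,\Omega^2=qq'.
\end{equation}
Since $\Omega$ is continuous and tends to $1$ as $r\to0$, a common period forces $\Omega\equiv1$. Then $R=q$, so $(r\sqrt m)'=\sqrt m$ and $m$ is constant. For instance, the mass $m=(1+\lambda^2r^2)^{-3}$ of \cite{Mustafa} gives $\Omega^2=(1+\lambda^2r^2)^2/(1-2\lambda^2r^2)$.

Another radial potential cannot help. Along a diameter it is even in $q$, and an even isochronous potential is quadratic (\cite{LL}, \S12). This rigidity is a special case of the Bertrand-type classification \cite{Perlick}. It tells us that full rotational symmetry about the equilibrium has to be given up.

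\section{$n$-dimensional shear of the kinetic energy and reflection invariance}

Consider a standard Lagrangian $L_0=\frac12|\dot x|^2-V(x)$ on a Riemannian manifold, to be called the \emph{background}. We identify vectors and covectors by its metric and write $z=(x,v)$ for a phase point. Its energy is $H=\frac12|v|^2+V$, its flow is $\phi_t$, and its symplectic form is $\varpi_0=dv\wedge dx$. The Hamiltonian vector field of a function $f$ is $\mathcal X_f=(\partial_vf,-\partial_xf)$.

Choose a function $s(x)$ and a nowhere vanishing vector field $Z(x)$ with $\nabla s=\mu Z$, $\mu>0$, and put $w=Z\cdot v$. Our one assumption is that there is a smooth function $Q(\sigma,z)$ such that
\begin{equation}
w^2=Q(s(x),z)\,;\qquad Q(\sigma,\phi_tz)=Q(\sigma,z)=Q(-\sigma,z).
\label{hyp}
\end{equation}
That is, on the two level sets $s=\pm\sigma$ the quantity $w^2$ agrees with one and the same constant of motion of the background. These constants need not commute for different $\sigma$.

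\subsection{The sheared dynamical equations}

For a smooth odd function $h$, the sheared Lagrangian is
\begin{equation}
L=\frac12|v|^2-V\,;\qquad v=\dot x+h(s)\,\dot s\,Z=\left(\mathbf 1+h\mu\,ZZ^{T}\right)\dot x .
\label{shear}
\end{equation}
It is regular when
\begin{equation}
N=\mu^{-1}+h\,|Z|^2>0,
\label{N}
\end{equation}
which we assume. The canonical momentum is $p=v+h\,w\nabla s$. In the variables $z=(x,v)$ the energy is therefore still $H$, while the symplectic form becomes
\begin{equation}
dp\wedge dx=\varpi_0+h(s)\,dw\wedge ds .
\end{equation}
Hence the sheared motion is generated by the unique vector field $\mathcal Y$ with
\begin{equation}
\mathcal Y=\mathcal X_H+h\,\mathcal Y(w)\,\mathcal X_s-h\,\mathcal Y(s)\,\mathcal X_w .
\label{Yeq}
\end{equation}

Let $\mathcal X_Q$ denote the Hamiltonian field of $Q(\sigma,\cdot)$ computed at fixed $\sigma$ and then evaluated at $\sigma=s(x)$. Differentiating (\ref{hyp}) gives
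\begin{equation}
2w\,\mathcal X_w=\mathcal X_Q+Q_\sigma\,\mathcal X_s .
\label{dhyp}
\end{equation}
We claim that
\begin{equation}
\mathcal Y=\mathcal X_H-\frac{h}{2N}\,\mathcal X_Q\,,\qquad \mathcal Y(s)=\frac wN\,,\qquad \mathcal Y(w)=\frac{Q_\sigma}{2N}.
\label{Y}
\end{equation}
Indeed, define $\mathcal Y$ by the first formula. We have $\mathcal X_H(s)=\mu w$, and (\ref{dhyp}) gives $\mathcal X_Q(s)=2w\mu|Z|^2$. With (\ref{N}) this yields the second formula. Both $\mathcal X_H$ and $\mathcal X_Q$ annihilate $Q(\sigma,\cdot)$ at fixed $\sigma$, so (\ref{hyp}) gives $2w\,\mathcal Y(w)=Q_\sigma\,\mathcal Y(s)$. The third formula follows for $w\neq0$, and everywhere by continuity. Inserting the last two formulas into the right side of (\ref{Yeq}) and using (\ref{dhyp}) returns the first one. This proves the claim.

\subsection{Reflection invariance and the return to the background motion}

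Along a sheared motion $z(t)$, introduce
\begin{equation}
\zeta=\phi_{-t}\,(z(t)),\qquad d\tau=\frac{dt}{N}.
\end{equation}
We only consider motions on compact energy levels, so both are defined for all times. The flow $\phi_t$ preserves $\varpi_0$ and each $Q(\sigma,\cdot)$. Therefore (\ref{Y}) turns into the autonomous system
\begin{equation}
\frac{ds}{d\tau}=w,\qquad \frac{dw}{d\tau}=\frac12Q_\sigma(s,\zeta),\qquad \frac{d\zeta}{d\tau}=-\frac12h(s)\,\mathcal X_{Q(s,\cdot)}(\zeta).
\label{red}
\end{equation}
Since $Q$ is even in $s$ and $h$ is odd, (\ref{red}) is invariant under
\begin{equation}
(\tau,s,w,\zeta)\longrightarrow(-\tau,-s,w,\zeta).
\end{equation}
The point is that the fixed set $s=0$ of this reflection has codimension one, so every oscillating motion meets it.

Start the motion on $\Sigma=\{s=0,\ w>0\}$ and let $\tau_1>0$ be the next zero of $s$. Then $(-s,w,\zeta)(2\tau_1-\tau)$ solves (\ref{red}) and agrees with $(s,w,\zeta)(\tau)$ at $\tau=\tau_1$. The two solutions coincide. Thus the motion first returns to $\Sigma$ at $\tau=2\tau_1$, and $\zeta(2\tau_1)=\zeta(0)$. In the original time this reads
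\begin{equation}
z(T)=\phi_T\,(z(0))\,;\qquad T=\int_0^{2\tau_1}N\,d\tau .
\label{return}
\end{equation}
After one full oscillation of $s$, the sheared motion is exactly where the background motion with the same initial data would be.

Suppose now that $z_*=(x_*,0)$ is a nondegenerate minimum of $H$, with
\begin{equation}
s(x_*)=0,\qquad \mu(x_*)=1,\qquad Q(\sigma,z_*)=-\sigma^2 .
\label{norm}
\end{equation}
Suppose also that the background motions near $z_*$ have a least period $T_0(E)$, which depends only on the energy and tends to $2\pi$ at $z_*$, and that they meet $\Sigma$ at most once per period.

By (\ref{red}), $d^2s/d\tau^2=-\kappa s$, where $\kappa=-Q_\sigma/2\sigma$ is smooth. Both $\kappa$ and $N$ tend to $1$ at $z_*$. If $s\equiv0$, the motion is a background motion, because $h(0)=0$. Otherwise Sturm's comparison theorem shows that the motion meets $\Sigma$ and that $T=2\pi+o(1)$. Both $z(0)$ and $\phi_T(z(0))$ lie on $\Sigma$, so $T$ is a multiple of $T_0$. Hence $T=T_0$ near $z_*$, and (\ref{return}) gives $z(T)=z(0)$. We conclude that, \emph{under these hypotheses, every sheared motion near $z_*$ is periodic with least period $T_0(E)$, for every odd $h$.}

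\section{Isochronous $n$-dimensional PDM oscillators: non-linearizability and non-separability}

\subsection{Shear along quadrics and isochronicity}

Take the harmonic oscillator $H=\frac12(\mathbf v^2+\mathbf r^2)$ as the background. In terms of $z_j=x_j+iv_j$ its flow is $z_j\to e^{-it}z_j$. Let $C(s)$ be any symmetric matrix that is smooth and even in $s$. Near the origin, the equation
\begin{equation}
x_1=s\rho\,;\qquad \rho=\sqrt{1+\mathbf r\cdot C(s)\,\mathbf r},
\label{leaf}
\end{equation}
defines a smooth function $s(\mathbf r)$. Its level sets $s=\pm\sigma$ lie on one central quadric. Differentiating (\ref{leaf}) gives $\nabla s=\mu\mathbf Z$, with
\begin{equation}
\mathbf Z=\rho\,\mathbf e_1-s\,C\mathbf r,\qquad \mu^{-1}=\rho^2+\frac s2\,\mathbf r\cdot C'(s)\,\mathbf r .
\end{equation}
With $C=C(\sigma)$, put
\begin{equation}
\alpha=\mathbf r\cdot C\mathbf r,\qquad \beta=\mathbf r\cdot C\mathbf v,\qquad \gamma=\mathbf v\cdot C\mathbf v,\qquad \boldsymbol\ell=v_1\mathbf r-x_1\mathbf v,
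\end{equation}
and define
\begin{equation}
Q=Q_0-\sigma^2Q_1\,;\qquad Q_0=x_1^2+v_1^2+\boldsymbol\ell\cdot C\boldsymbol\ell,\qquad Q_1=1+(\alpha+\gamma)+(\alpha\gamma-\beta^2).
\label{Q}
\end{equation}
The quantities $x_1^2+v_1^2$, $\boldsymbol\ell$, $\alpha+\gamma$ and $\alpha\gamma-\beta^2$ are conserved by the background. For $\sigma=s(\mathbf r)$ we have $x_1=s\rho$ and $\rho^2=1+\alpha$, so
\begin{equation}
Q_0=\rho^2v_1^2-2s\rho v_1\beta+s^2\rho^2(1+\gamma),\qquad Q_1=\rho^2(1+\gamma)-\beta^2 .
\end{equation}
Hence $Q=(\rho v_1-s\beta)^2=w^2$, which is (\ref{hyp}). This is a form of Joachimsthal's classical invariant for quadrics. The conditions (\ref{norm}) hold as well, $\Sigma=\{x_1=0,\ v_1>0\}$, and $T_0=2\pi$. Section III therefore shows that (\ref{main}) is isochronous near the origin for arbitrary even $C(s)$ and odd $h(s)$.

Now let $C$ be constant and positive semidefinite, with $C\mathbf e_1=0$. Then $s$ and $\mathbf Z$ are given by (\ref{sZ}) on all of $\mathbb R^n$, and
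\begin{equation}
\mu^{-1}=\rho^2,\qquad |\mathbf Z|^2=\rho^2+s^2|C\mathbf r|^2\leq\rho^2(1+cs^2).
\end{equation}
If $(1+cs^2)|h|\leq\theta<1$, the mass tensor satisfies
\begin{equation}
M=\left(\mathbf 1+h\rho^{-2}\,\mathbf Z\mathbf Z^T\right)^2,\qquad (1-\theta)^2\,\mathbf 1\leq M\leq(1+\theta)^2\,\mathbf 1 .
\label{M}
\end{equation}
In particular $N>0$, and the kinetic metric is complete. The first two equations of (\ref{red}) become
\begin{equation}
\frac{d^2s}{d\tau^2}=-Q_1(\zeta)\,s\,;\qquad Q_1\geq1,
\label{sturm}
\end{equation}
where the bound follows from the Cauchy--Schwarz inequality $\beta^2\leq\alpha\gamma$.

A motion with $s\equiv0$ is harmonic. For any other motion, of any energy, (\ref{sturm}) shows that $s$ has simple zeros at most $\pi$ apart in $\tau$. So the motion meets $\Sigma$, and (\ref{return}) gives $T\in2\pi\mathbb Z$. The return time $T$ is continuous on the connected set $\Sigma$ and equals $2\pi$ near the origin. It is therefore $2\pi$ everywhere. Thus \emph{every nonconstant motion of (\ref{main}) has least period $2\pi$}, which completes (i).

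\subsection{Curvature and non-linearizability}

Keep $C$ constant and nonzero. Diagonalize it, and let $y$ be the coordinate along an eigenvector with eigenvalue $\lambda>0$. The reflections of the remaining coordinates among $x_2,\dots,x_n$ are isometries, so the $(x_1,y)$ plane is totally geodesic. In the coordinates $(s,y)$ its metric is
\begin{equation}
g_{ss}=(1+\lambda y^2)(1+h)^2+\lambda^2s^2h^2y^2,\qquad g_{sy}=\lambda sy,\qquad g_{yy}=1+\frac{\lambda^2s^2y^2}{1+\lambda y^2}.
\end{equation}
On the axis $y=0$, Brioschi's formula for the Gaussian curvature reduces to
\begin{equation}
K=\frac{\partial_s\partial_yg_{sy}-\frac12\partial_y^2g_{ss}}{g_{ss}}-\frac{\partial_sg_{ss}\,\partial_yg_{sy}}{2g_{ss}^2}
=-\lambda\,\frac{sh'+h(1+h)\left[2+(1+\lambda s^2)h\right]}{(1+h)^3}.
\label{K}
\end{equation}
The factors $1+h$ and $2+(1+\lambda s^2)h$ are positive. If $K$ vanishes for $0\leq s\leq s_0$, then $hh'\leq0$ there, and $h(0)=0$ forces $h=0$ on that interval. Hence \emph{the kinetic metric is curved, and the system is not linearizable, whenever $h\not\equiv0$}. This is (ii). Unless $h$ vanishes identically near $0$, the same holds in every neighbourhood of the equilibrium.

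\subsection{Absence of polynomial constants of motion}

We now choose
\begin{equation}
C=\mathrm{diag}(0,c_2,\dots,c_n),\qquad h=\epsilon P'(s),\qquad P(s)=\exp\left(-e^{1/|s|}\right),\quad P(0)=0,
\label{choice}
\end{equation}
where the $c_j>0$ are linearly independent over the rationals. The function $h$ is smooth and odd, and it vanishes to infinite order at $0$. Since $(1+cs^2)P'$ is bounded, it is admissible for small $\epsilon>0$. For $s>0$ we have $h>0$ and
\begin{equation}
\epsilon P=s^2e^{-1/s}\,h .
\label{Ph}
\end{equation}
Let $F=\sum_{k\leq d}F_k(\mathbf r,\mathbf p)$ be a smooth constant of motion on a ball $|\mathbf r|<r_0$, with $F_k$ homogeneous of degree $k$ in $\mathbf p$. We show in three steps that $F$ is a polynomial in $H$.

\emph{Step 1: on $x_1=0$, $F$ agrees with a polynomial integral of the harmonic oscillator.} We use the standard finite-type argument for Killing tensors (see, e.g., \cite{KM}). The conservation of $F$ means
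\begin{equation}
(M^{-1}\mathbf p)\cdot\partial_{\mathbf r}F_k=\frac12\,\partial_{\mathbf r}\left(\mathbf p\cdot M^{-1}\mathbf p\right)\cdot\partial_{\mathbf p}F_k+\mathbf r\cdot\partial_{\mathbf p}F_{k+2}.
\label{Fk}
\end{equation}
The operator $D=\mathbf u\cdot\partial_{\mathbf r}$ is injective on polynomials $G$ of degree $k+1$ in $\mathbf r$ and degree $k$ in $\mathbf u$. Indeed, in the Fischer inner product its adjoint is $D^*=\mathbf r\cdot\partial_{\mathbf u}$, and $[D^*,D]=1$ on this space, so $\|DG\|^2=\|D^*G\|^2+\|G\|^2$.

Differentiate (\ref{Fk}) $k$ times in $\mathbf r$ and apply this fact at each point, with $\mathbf u=M^{-1}\mathbf p$. All derivatives of $F_k$ of order $k+1$ are then expressed through derivatives of $F_k$ and $F_{k+2}$ of order at most $k$. So the vector $\mathbf J(\mathbf r)$ of all coefficients of $\partial_{\mathbf r}^\nu F_k$, $|\nu|\leq k\leq d$, obeys a closed linear system
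\begin{equation}
\partial_{x_i}\mathbf J=A_i\,\mathbf J,
\label{jet}
\end{equation}
where the $A_i$ are fixed smooth functions of $\mathbf r$ and of finitely many derivatives of $M$.

For the choice (\ref{choice}), $M-\mathbf 1$ vanishes to infinite order on the hyperplane $x_1=0$. The Taylor series $f$ of $F$ at $\mathbf r=0$ is thus a formal integral of the harmonic oscillator. Each of its homogeneous parts is invariant under the quarter-period map $(\mathbf r,\mathbf p)\to(\mathbf p,-\mathbf r)$, and so has degree at most $d$ in $\mathbf r$ as well. Hence $f$ is a polynomial. Along lines through the origin in $x_1=0$, the jets of $F$ and $f$ solve the same system (\ref{jet}) with the same initial value. Therefore $F=f$ on this hyperplane, where also $\mathbf p=\mathbf v$.

\emph{Step 2: $f$ commutes with $Q_0$ and $Q_1$.} Put $f_i=\mathcal X_{Q_i}f$ and $\psi=Q_1f_0-Q_0f_1$. These are polynomials invariant under $\phi_t$. Start a small motion at $x_1=0$, $v_1=\delta>0$, and let $\delta\to0$ with the other initial data fixed. We write $O(\delta^\infty)$ for quantities that are $O(\delta^k)$ for every $k$.

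On $0<\tau<\tau_1\leq\pi$, the function $s$ is positive and concave by (\ref{sturm}), so $s=O(\delta)$. By (\ref{red}), $\zeta(\tau)=z(0)+O(\delta^\infty)$. Since $F$ is conserved and equals $f$ at both ends of this interval, $f(\zeta(\tau_1))=f(\zeta(0))$. Using (\ref{red}) and $w^2=Q_0-s^2Q_1$, we get
\begin{equation}
0=\int_0^{\tau_1}h\,(f_0-s^2f_1)\,d\tau=\int_0^{\tau_1}\frac{h}{Q_1}\left(\psi+w^2f_1\right)d\tau ,
\label{int}
\end{equation}
with all polynomials evaluated at $\zeta(\tau)$. An integration by parts, together with (\ref{sturm}) and (\ref{Ph}), gives
\begin{equation}
\int_0^{\tau_1}h\,w^2\,d\tau=\epsilon\int_0^{\tau_1}P\,Q_1s\,d\tau=O(\delta^\infty)\int_0^{\tau_1}h\,d\tau .
\end{equation}
Dividing (\ref{int}) by $\int h\,d\tau>0$, we find $\psi(z(0))=O(\delta^\infty)$. But $\psi(z(0))$ is a polynomial in $\delta$, so it vanishes. Thus $\psi=0$ on $x_1=0$, and $\psi\equiv0$ by invariance under $\phi_t$. Dividing (\ref{int}) now by $\int h\,w^2d\tau>0$ gives $f_1\equiv0$ in the same way. Then $f_0\equiv0$ too.

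\emph{Step 3: $f$ is a polynomial in $H$.} Let $I_j=|z_j|^2$. The function $Q_1$ does not involve $z_1$, and its quadratic part is $\sum_{j\geq2}c_jI_j$. If a polynomial commutes with $H$ and $Q_1$, its lowest homogeneous part commutes with $H$ and $\sum c_jI_j$. By the rational independence of the $c_j$, that part is a polynomial in $I_1,\dots,I_n$.

Apply this first to $\{f,I_1\}$, which commutes with $H$ and $Q_1$ by the Jacobi identity. It contains no monomial with equal powers of $z_1$ and $\bar z_1$, so it is zero. Consequently $f$ commutes with $Q_0-I_1=\sum c_j\ell_j^2$, and so does its lowest part $f_*(I_1,\dots,I_n)$. Since $\{I_1+I_j,\ell_j\}=0$, this reads
\begin{equation}
\sum_{j\geq2}c_j\left(\partial_{I_1}f_*-\partial_{I_j}f_*\right)\{I_1,\ell_j^2\}=0 .
\end{equation}
The bracket $\{I_1,\ell_j^2\}$ is a nonzero multiple of $\mathrm{Im}[(z_1\bar z_j)^2]$. These functions are linearly independent over the polynomials in the $I$'s. Hence all the derivatives $\partial_{I_j}f_*$ are equal, and $f_*$ is a multiple of a power of $H$. Subtracting $f_*$ and repeating, we reach $f=\Phi(H)$ for a polynomial $\Phi$ after finitely many steps.

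The constant of motion $F-\Phi(H)$ vanishes on $x_1=0$, which every small motion meets. It therefore vanishes near the equilibrium, and on the whole ball by (\ref{jet}). We have shown that \emph{for the choice (\ref{choice}), every constant of motion polynomial in the momenta near the equilibrium is a polynomial in the energy}. This is (iii). Separation of variables would supply $n$ independent integrals of degree at most two \cite{KKMbook}, so it is impossible there in any coordinates.

The non-analyticity of $h$ is inessential up to any given degree $d$ on a given ball. Convolving $(1+cs^2)h$ with narrowing Gaussians gives admissible real-analytic odd functions $h_k\to h$, with all derivatives converging locally uniformly. Suppose infinitely many of these systems had an integral of degree at most $d$ that is not a polynomial in the energy. Normalize each so that $\mathbf J(0)$ is a unit vector orthogonal to the jets of the powers of the energy of degree at most $d$. By (\ref{jet}), a subsequence converges to an integral for $h$ with the same normalization, contradicting (iii). So there are real-analytic globally isochronous examples with no extra integral of degree at most $d$.

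\section{Isochronous scalar PDM oscillators: illustrative examples}

\subsection{Two-dimensional isochronous PDM oscillators}

\subsubsection{Scalar masses on the whole plane}

For $n=2$, the bounds (\ref{M}) say that the Beltrami coefficient of the kinetic metric has supremum norm less than one. By the Ahlfors--Bers theorem \cite{AhlforsBers}, there is a homeomorphism of the plane onto itself that gives isothermal coordinates $(X,Y)$. It is a smooth diffeomorphism, and it is real-analytic when $h$ is. In these coordinates
\begin{equation}
L=\frac12m(X,Y)\left(\dot X^2+\dot Y^2\right)-V(X,Y),
\label{scalar}
\end{equation}
with $m>0$ on the whole plane. Properties (i)--(iii) do not depend on the coordinates. Thus (\ref{choice}) gives a globally isochronous scalar PDM-oscillator that is neither linearizable nor separable.

A real-analytic example is given by $C=\mathrm{diag}(0,\lambda)$ and
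\begin{equation}
h(s)=\frac{\epsilon s}{(1+\lambda s^2)^2}\,;\qquad 0<|\epsilon|<2\sqrt\lambda .
\end{equation}
By (\ref{K}), its curvature on the axis is $K=-3\lambda\epsilon s+O(s^2)$.

\subsubsection{An elementary mass from confocal conics}

Take $C(s)=-\mathbf e_2\mathbf e_2^T/(1+s^2)$ and the elliptic coordinates $x_1=\sinh u\cos Y$, $x_2=\cosh u\sin Y$. Then (\ref{leaf}) gives $s=\sinh u$ and $\mathbf Z\,ds=\partial_u\mathbf r\,du$, so the sheared metric is
\begin{equation}
\left(\sinh^2u+\cos^2Y\right)\left[(1+h)^2du^2+dY^2\right].
\end{equation}
Choose $h=\tanh u$ and put $X=u+\ln\cosh u$. We obtain (\ref{scalar}) with
\begin{equation}
m=\cos^2Y+\frac{(e^X-1)^2}{2e^X-1},\qquad V=\frac12\left[\sin^2Y+\frac{(e^X-1)^2}{2e^X-1}\right].
\end{equation}
This system is isochronous near the origin by section IV\,A. Its curvature is $K=-(2m)^{-1}\nabla^2\ln m=3X+O(X^2+Y^2)$, so it is not linearizable. It is solved by quadratures, since
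\begin{equation}
p_X^2=\sinh^2u\left(2E-\cosh^2u\right)+\Lambda,\qquad p_Y^2=\cos^2Y\left(2E-\sin^2Y\right)-\Lambda,
\end{equation}
with a separation constant $\Lambda$.

\subsubsection{An exactly solvable power-law PDM: $m\sim X^{-2/3}$}

The curvature can also be nonzero at the equilibrium itself. The following example is not a shear of the harmonic oscillator, and we verify it directly. On $X>0$, $|Y|<2/3$, take (\ref{scalar}) with
\begin{equation}
m=\left(\frac{3X}2\right)^{-2/3},\qquad V=\frac1{2m^2}-\frac1m\cos\left(\frac23\arcsin\frac{3Y}2\right).
\end{equation}
Put $x=1/m$ and $Y=u-u^3/3$ with $|u|<1$. The cosine equals $1-u^2/2$, the metric is $dx^2+dY^2/x$, and
\begin{equation}
H=\frac12\left(p_x^2+x^2\right)-x\Lambda\,;\qquad \Lambda=1-\frac12\left(p_Y^2+u^2\right).
\end{equation}
Here $\Lambda$ is conserved, so $\ddot x+x=\Lambda$. Write $u=B\sin\chi$ and $p_Y=B\cos\chi$, so that $\Lambda=1-B^2/2$. The equations for $Y$ and $p_Y$ reduce to $(1-B^2\sin^2\chi)\,\dot\chi=x$. Hence, for $0\leq B<1$ and $0\leq A<\Lambda$,
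\begin{equation}
x=\Lambda+A\cos(t+\varphi),\qquad \Lambda\chi+\frac{B^2}4\sin2\chi=\Lambda t+A\sin(t+\varphi)+\varphi_0 .
\end{equation}
The second relation is Kepler's equation, and its left side is strictly increasing in $\chi$. When $t$ grows by $2\pi$, so does $\chi$. These solutions include all motions near the equilibrium $x=1$, $Y=0$, and all have period $2\pi$. The curvature is $K=-3/(4x^2)$, which equals $-3/4$ at the equilibrium.

\subsection{$n$-dimensional isochronous PDM oscillators: $m\sim r^{2k-2}$}

Let $n\geq3$. We first apply section III to the Higgs oscillator \cite{Higgs} on the hemisphere $|\mathbf u|=1$, $u_n>0$, whose potential is $U_0=1/(2u_n^2)$. With $\perp$ denoting the first $n-1$ components, the variables
\begin{equation}
\boldsymbol\xi=\frac{\mathbf u_\perp}{u_n},\qquad \boldsymbol\eta=u_n\mathbf v_\perp-v_n\mathbf u_\perp
\end{equation}
obey $u_n^2\dot{\boldsymbol\xi}=\boldsymbol\eta$ and $u_n^2\dot{\boldsymbol\eta}=-\boldsymbol\xi$. Thus $\boldsymbol\xi$ runs along a central ellipse. If its semi-axes are $a$ and $b$, the energy $I$ satisfies $2I=(1+a^2)(1+b^2)$, and the period is
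\begin{equation}
T_0=\int_0^{2\pi}\frac{d\vartheta}{1+a^2\cos^2\vartheta+b^2\sin^2\vartheta}=\frac{2\pi}{\sqrt{2I}} .
\end{equation}

Let $\mathbf e(s)\perp\mathbf e_n$ be any unit vector that is smooth and even in $s$. Define $s$ near the pole by $\mathbf e(s)\cdot\boldsymbol\xi=s$, and put
\begin{equation}
\mathbf Z=W(s)\,\mathbf u\,;\qquad W=\mathbf e\,\mathbf e_n^T-\mathbf e_n\mathbf e^T .
\end{equation}
Then $\mathbf Z=u_n(\mathbf e-s\,\mathbf e_n)$ is normal to the level sets of $s$, and $w=\mathbf e\cdot\boldsymbol\eta$. Conditions (\ref{hyp}) and (\ref{norm}) hold with
\begin{equation}
Q=\left(\mathbf e(\sigma)\cdot\boldsymbol\eta\right)^2+\left(\mathbf e(\sigma)\cdot\boldsymbol\xi\right)^2-\sigma^2 ,
\end{equation}
and each ellipse meets $\Sigma$ at most once per period. For any odd $h$, the sheared motions near the pole therefore have period $2\pi/\sqrt{2I}$.

This shear keeps the metric round. Indeed, let the rotation $O(s)$ solve $O'=h\,OW$, $O(0)=\mathbf 1$. The local diffeomorphism $\Psi(\mathbf u)=O(s(\mathbf u))\,\mathbf u$ satisfies $d\Psi=O\,(d\mathbf u+h\mathbf Z\,ds)$. So the sheared system is the motion on the round sphere in the potential $U=U_0\circ\Psi^{-1}$.

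Now let $k\neq1$ be a positive rational number, and take
\begin{equation}
m(r)=k^2r^{2k-2},\qquad V=\frac12r^{2k}+\frac{U(\mathbf r/r)}{k^2r^{2k}} .
\label{cone}
\end{equation}
The mass and the first term of $V$ form the power-law example of \cite{Mustafa}, with $\upsilon=k-1$. In terms of $q=r^k$, the metric is $dq^2+k^2q^2\,d\mathbf u^2$ and
\begin{equation}
H=\frac12\left(p_q^2+q^2\right)+\frac{I}{k^2q^2},
\end{equation}
where $I$ is the conserved energy of the spherical system. There is a nondegenerate equilibrium at $\mathbf u=\mathbf e_n$, $q^2=1/k$.

The coordinate $q$ moves as the radius of a planar harmonic oscillator with angular momentum $\sqrt{2I}/k$, so it has period $\pi$. During this period the time variable of the spherical system advances by
\begin{equation}
\int_0^\pi\frac{dt}{k^2q^2}=\frac{\pi}{k\sqrt{2I}}=\frac{T_0}{2k}.
\end{equation}
If $k=k_1/k_2$ with integers $k_1,k_2$, all motions near the equilibrium thus have the common period $2\pi k_1$. For $k=1/2$ the period is $\pi$. The sectional curvature of the planes tangent to the spheres $q=\mathrm{const}$ is $(k^{-2}-1)/q^2\neq0$, so (\ref{cone}) is not linearizable. For $h=0$ this is a separable cone oscillator of the type in \cite{KKM}. The shear adds the arbitrary functions $h(s)$ and $\mathbf e(s)$. This completes (iv).

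\section{Concluding Remarks}

The radial PDM-oscillators of \cite{Mustafa} are isochronous along diameters, but with a regular nonconstant mass they are not isochronous for all initial data. We have replaced them by the family (\ref{main}), in which every motion in $\mathbb R^n$ has period $2\pi$, for every $n\geq2$. Non-linearizability here does not refer to one particular transformation. It is a consequence of the curvature (\ref{K}), and so it holds for all point transformations $\mathbf q(\mathbf r)$.

The isochronicity comes from the reflection invariance of (\ref{red}), and it needs neither a symmetry group nor separation of variables. Every isochronous Hamiltonian is maximally superintegrable by smooth functions \cite{Feher}. The example (\ref{choice}) shows that, for a curved standard Lagrangian, none of the additional integrals need be polynomial in the momenta.

We have not classified isochronous PDM-oscillators. For $n\geq3$, our global examples and those without polynomial integrals have a tensor mass, whereas the scalar examples (\ref{cone}) are constructed near their equilibrium and keep the quadratic integral $I$. Whether a curved, globally isochronous scalar PDM-oscillator exists on all of $\mathbb R^n$ for $n\geq3$ is left open.

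\end{document}
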